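\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\thelem}{A.\arabic{lem}}
\renewcommand{\theprop}{S.\arabic{prop}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hS}{\widehat{\Sigma}}

\title{MINIMAX RATES FOR LARGE COVARIANCE AND PRECISION MATRICES UNDER TEMPORAL DEPENDENCE OF ANY STRENGTH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rates for estimating a sparse covariance or correlation matrix in the linear spatio-temporal model of Shu and Nan. The results cover temporal dependence of any strength, and sub-Gaussian, generalized sub-exponential and polynomial-type tails. For sub-Gaussian data, the known rates of thresholding turn out to be optimal in the entrywise and spectral norms, but not in the Frobenius norm. The optimal Frobenius rate involves only the Frobenius norms of the autocorrelation matrices, and it is attainable under four moments with no restriction on the dimension. One greedy estimator, which uses no information about the dependence or the tails, attains all of these rates. For sub-Gaussian data we also find the minimax rates for the precision matrix, including their dependence on its matrix $\ell_1$ norm.
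\end{abstract}

\section{Introduction}

Suppose that we observe $p$-dimensional random vectors $X_1,\dots,X_n$ that share a mean and a covariance matrix $\Sigma$, and that $p$ may be much larger than $n$. For independent and identically distributed (i.i.d.) observations, a sparse $\Sigma$ can be estimated by thresholding the sample covariance matrix \cite{BL,EK,RLZ}, and this is minimax optimal \cite{CZ}. A sparse precision matrix $\Omega=\Sigma^{-1}$ can be estimated by constrained $\ell_1$ minimization (CLIME) \cite{CLL}, and an adaptive version of it is minimax optimal when the condition number is bounded \cite{CLZ}.

In applications such as brain imaging, the observations form a time series, often with long memory. Short-memory processes were treated in \cite{CXW,BM}. Shu and Nan \cite{SN} allowed long memory and nonstationarity, and measured the dependence by two bounds $g_F$ and $g_2$ on norms of the autocorrelation matrices. Their main theorem states that, for sub-Gaussian data, thresholding attains the i.i.d.\ rates with $\sqrt{(\log p)/n}$ replaced by the larger of
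\[
a=\sqrt{g_F(\log p)/n}\qquad\text{and}\qquad b=g_2(\log p)/n .
\]
They proved optimality only when both quantities are $O(\sqrt{(\log p)/n})$, that is, when the dependence costs nothing. For heavier tails their rates are slower by powers of $\log p$ or of $p$.

In this article we find the minimax rates over the whole range of $(g_F,g_2)$. For sub-Gaussian data and rows in an $\ell_q$ ball of radius $c_p$, the minimax risks in the squared spectral norm and in the squared Frobenius norm per row are of order
\[
c_p^2(a+b)^{2-2q}\qquad\text{and}\qquad c_p\,a^{2-q},
\]
respectively. The first agrees with the upper bound of \cite{SN}. The second improves on it, and thresholding at a fixed level cannot attain it when $b\gg a$. Moreover, the second rate remains valid when the innovations have only four moments. We also give the exact entrywise and spectral rates under heavy tails. The estimator behind these results keeps the largest sample covariances subject to a budget for each row. Its analysis rests on a new deviation inequality, which shows that all errors of larger order than $a$ can be charged to a few rows and columns.

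Section~\ref{s:dep} describes the model and earlier results. Sections~\ref{s:cov} and \ref{s:prec} treat covariance, correlation and precision matrices for sub-Gaussian data, and Section~\ref{s:heavy} treats heavy tails. The Appendix states the key lemmas, and all proofs are in the Supplementary Material that follows it.

\section{Temporal dependence}\label{s:dep}

For a matrix $A$, let $|A|_\infty$, $\|A\|_2$, $\|A\|_F$ and $\|A\|_1$ be the largest absolute entry, the spectral norm, the Frobenius norm and the largest absolute column sum. For a vector, $|x|_r$ is the $\ell_r$ norm and $|x|=|x|_2$. We write $\ind$ for an indicator and $\one$ for a vector of ones, and we put $0^0=0$. Throughout, $n\ge2$, $p\ge3$ and $L=\log p$. The three losses are
\[
d_\infty(A)=|A|_\infty,\qquad d_2(A)=\|A\|_2,\qquad d_F(A)=p^{-1/2}\|A\|_F ,
\]
and $\bullet$ stands for any of $\infty,2,F$. Positive constants $c$, $C$ and $p_0$, and those implied by $\asymp$, depend only on the parameters $q$, $v_0$, $\delta$ and the tail parameters introduced below.

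\subsection{Data generating mechanism and dependence measure}

We use the model of \cite{SN}. The $i$th time series $X_{[i]}=(X_{i1},\dots,X_{in})^\top$ is
\begin{equation}\label{model}
X_{[i]}=\mu_i\one+H_ie,\qquad i=1,\dots,p .
\end{equation}
Here $e=(e_1,\dots,e_m)^\top$, $m\le\infty$, has independent entries with mean zero and variance one, and $H_i$ is a deterministic $n\times m$ matrix with square-summable rows. The $\mu_i$ and $H_i$ are unknown. Every $X_t=(X_{1t},\dots,X_{pt})^\top$ has the same covariance matrix $\Sigma=(\sigma_{ij})$, with $\sigma_{ii}>0$, and correlation matrix $R=(\rho_{ij})$. The autocorrelation matrices $R_{[i]}=H_iH_i^\top/\sigma_{ii}$ satisfy
\begin{equation}\label{dep}
\max_i n^{-1}\|R_{[i]}\|_F^2\le g_F,\qquad \max_i\|R_{[i]}\|_2\le g_2 .
\end{equation}
We take $1\le g_F\le g_2\le\sqrt{ng_F}$. This loses nothing, because $n^{-1}\|R_{[i]}\|_F^2\le\|R_{[i]}\|_2\le\|R_{[i]}\|_F$. Neither stationarity nor any condition on lagged cross-correlations is imposed. All $e_l$ satisfy one of the following conditions.
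\begin{enumerate}
\item[(C1)] $\|e_l\|_{L^j}\le Kj^{1/2}$ for all $j\ge1$. In this case we set $\vartheta=2$.
\item[(C2)] $\|e_l\|_{L^j}\le K(j/\vartheta)^{1/\vartheta}$ for all $j\ge\vartheta$, where $0<\vartheta<2$.
\item[(C3)] $\|e_l\|_{L^k}\le\eta_k$ for some $k\ge4$.
\end{enumerate}
Each of these implies (C3) with $k=4$. In all cases, $a=\sqrt{g_FL/n}$.

\subsection{Comparisons to existing work}

Under (C1), Theorem~1 of \cite{SN} bounds the three losses of generalized thresholding by $u_1$, $c_pu_1^{1-q}$ and $c_p^{1/2}u_1^{1-q/2}$, where $u_1=\max(a,g_2L/n)$. Under (C2) and (C3), their Theorems~8 and 9 replace $u_1$ by quantities at least as large as
\begin{equation}\label{old}
L^{1+2/\vartheta}\sqrt{g_F/n}\qquad\text{and}\qquad p^{4/k}\sqrt{g_F/n},
\end{equation}
respectively. Their lower bound, Theorem~3, is the i.i.d.\ bound of \cite{CZ}. According to its abstract, Zhang's dissertation \cite{Zq} extends these results to further norms, removes the condition $p\ge n^{c_1}$, $c_1>1$, from the minimax result, and adds a minimax result for the precision matrix. We are not aware of an earlier lower bound in this model that grows with $g_F$ or $g_2$.

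Among recent papers, \cite{ZG} studies adaptive thresholding under weak dependence, and \cite{ZKW} gives Gaussian and bootstrap approximations for the sample covariance matrix of a long-memory process. With four moments, robust procedures attain sub-Gaussian rates for i.i.d.\ data \cite{ABFL}, and related results hold under weak dependence \cite{WT}. We shall see that in model \eqref{model} this is possible for the Frobenius loss but not for the other two.

\section{Estimation of covariance and correlation matrices for sub-Gaussian data}\label{s:cov}

Fix $0\le q<1$ and $v_0>0$. Call a symmetric matrix $\Theta=(\theta_{ij})$ \emph{sparse} if
\[
\max_i\sum_j|\theta_{ij}|^q\le c_p .
\]
Among the distributions that satisfy \eqref{model}, \eqref{dep} and the tail condition in force, let $\mathcal P_1$ contain those with $\Sigma$ sparse and $\max_i\sigma_{ii}\le v_0$, and let $\mathcal P_2$ contain those with $R$ sparse. Let $\hS=n^{-1}\sum_t(X_t-\bar X)(X_t-\bar X)^\top$, and let $\widehat R$ be the sample correlation matrix, with $\hat\rho_{ij}=\ind(i=j)$ if $\hat\sigma_{ii}\hat\sigma_{jj}=0$.

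For a symmetric matrix $S$, define $\cB(S)$ as follows. List the pairs $i\le j$ in nonincreasing order of $|S_{ij}|$, breaking ties by a fixed rule that puts diagonal entries first. Start from the zero matrix and go through the list. Copy $S_{ij}$ to positions $(i,j)$ and $(j,i)$ if, after doing so, the sum of the $q$th powers of the absolute entries is at most $3c_p$ in both row $i$ and row $j$. Otherwise leave these positions at zero.

We call $\cB$ \emph{budgeted thresholding}. It takes $O(p^2\log p)$ operations, and for $q=0$ it is the classical greedy algorithm for weighted degree-constrained matching; see \cite{Me}. Unlike ordinary thresholding, it needs $(q,c_p)$, but it does not need $g_F$, $g_2$, $v_0$ or the tail parameters.

The rates are
\begin{equation}\label{rates}
\psi_\infty(a,b)=a+b,\qquad \psi_2(a,b)=c_p(a+b_*)^{1-q},\qquad \psi_F(a,b)=c_p^{1/2}a^{1-q/2},
\end{equation}
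where $b_*=b=g_2L/n$ under (C1). We omit the arguments when they are $(a,b)$.

\begin{thm}\label{t:upper}
Under \textup{(C1)}, uniformly on $\mathcal P_1$, we have $\E\,d_\bullet^2(\cB(\hS)-\Sigma)\le C\psi_\bullet^2$ for all three losses. In particular,
\[
\frac1p\,\E\|\cB(\hS)-\Sigma\|_F^2\le Cc_p\Big(\frac{g_F\log p}{n}\Big)^{1-q/2}.
\]
\end{thm}

\begin{cor}\label{c:corr}
The same bounds hold for $\cB(\widehat R)-R$, uniformly on $\mathcal P_2$.
\end{cor}

No relation between $n$, $p$ and $c_p$ is needed here. For the lower bounds, fix $\delta\in(0,1/2)$ and assume
\begin{equation}\label{cond}
\psi_\bullet\le1,\qquad c_pa^{-q}\le p^{1-\delta}\ \text{ if }\bullet=F,\qquad c_pa^{-q}\le p^{1/2-\delta}\ \text{ if }\bullet=2 .
\end{equation}
The first condition says that the rate is bounded. The other two limit $c_pa^{-q}$, the effective number of nonzero entries in a row. For large $p$, all three are implied by the assumptions of Theorem~3 of \cite{SN}.

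\begin{thm}[Minimax rates]\label{t:minimax}
Assume \textup{(C1)} with $K\ge2$, and let $g_F\ge2$, $c_p\ge8$ and $p\ge p_0$. For each loss for which \eqref{cond} holds,
\[
\inf_{\check\Sigma}\sup_{\mathcal P_1}\E\,d_\bullet^2(\check\Sigma-\Sigma)\asymp
\inf_{\check R}\sup_{\mathcal P_2}\E\,d_\bullet^2(\check R-R)\asymp\psi_\bullet^2 ,
\]
where the infima are over all estimators.
\end{thm}

A generalized thresholding function \cite{RLZ} at level $\tau$ satisfies $|s_\tau(z)|\le|z|$, $|s_\tau(z)-z|\le\tau$, and $s_\tau(z)=0$ for $|z|\le\tau$. Let $S_\tau(\hS)=(s_\tau(\hat\sigma_{ij}))$. The next result shows that the Frobenius bound of \cite{SN} is sharp for these estimators, so that a different estimator is needed.

\begin{thm}[Suboptimality of thresholding]\label{t:thresh}
Assume \textup{(C1)} with $K\ge2$. Let $g_F\ge2$, $v_0\ge2$, $c_p\ge8$, $p\ge p_0$, $a\le b\le1$ and $c_pb^{-q}\le p^{1-\delta}$. For every deterministic $\tau\ge0$ and every generalized thresholding function,
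\[
\sup_{\mathcal P_1}\frac1p\,\E\|S_\tau(\hS)-\Sigma\|_F^2\ge c\,c_pb^{2-q},
\]
even if the supremum is restricted to Gaussian distributions.
\end{thm}

\begin{remark}
Consider the polynomial-dominated decay model of \cite{SN}, in which all autocorrelations at lag $h$ are at most $C_0h^{-\alpha}$ in absolute value. For $\alpha\in(0,1)\setminus\{1/2\}$ one can take $g_2\asymp n^{1-\alpha}$ and $g_F\asymp\max(1,n^{1-2\alpha})$, with constants depending on $C_0$ and $\alpha$. For $\alpha<1/2$, Theorem~\ref{t:upper} improves the squared Frobenius rate of \cite{SN} by the factor $L^{1-q/2}$. For $\alpha>1/2$, it gives the i.i.d.\ Frobenius rate without their restriction $L=O(n^{2\alpha-1})$.
\end{remark}

\begin{remark}
The distributions that force the term $a$ in Theorem~\ref{t:minimax} are Gaussian. Those that force the term $b$ are nonstationary and non-Gaussian, as the model permits. We do not claim that $b$ is necessary within the stationary or the Gaussian subclass.
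\end{remark}

The reason why $g_2$ disappears from the Frobenius rate is best expressed by a norm. For $\alpha,\beta>0$ and $r\ge2$, define the \emph{envelope norm} of a $p\times p$ matrix by
\begin{equation}\label{norm}
\cN(A;\alpha,\beta,r)=\min\Big\{\frac T\alpha+\frac{|x|_r+|y|_r}{\beta}:\ T,x_i,y_j\ge0,\ |A_{ij}|\le T+x_i+y_j\text{ for all }i,j\Big\}.
\end{equation}
For $k\ge4$ put
\begin{equation}\label{bk}
b_k=\frac{g_2}{n}\Big(\frac{png_F}{g_2^2}\Big)^{2/k},\qquad \cN_k(A)=\cN(A;a,b_k,k/2).
\end{equation}
Note that $b_4^2=pg_F/n\le pa^2$. We prove that $\E\,\cN_4(\hS-\Sigma)^2\le C$. Thus the error in entry $(i,j)$ is bounded by a sum of two random weights, one attached to $i$ and one to $j$, whose root mean square is $O(a)$. A row with a large weight can contain many large spurious entries. Ordinary thresholding keeps all of them, whereas the budget admits only a few.

\section{Estimation of precision matrix for sub-Gaussian data}\label{s:prec}

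Let $\mathcal P_3$ consist of the distributions that satisfy \eqref{model}, \eqref{dep} and the tail condition, and for which $\Omega$ exists and is sparse, $\|\Omega\|_1\le M_p$ and $\max_i\sigma_{ii}\le v_0$. This is the class used for CLIME in \cite{SN}. Given a norm $\cN$, which will be $|\cdot|_\infty$ or some $\cN_k$, consider the following variant of CLIME:
\[
\widehat\Theta\in\operatorname*{arg\,min}\big\{\cN(\hS\Theta-I):\Theta=\Theta^\top,\ \|\Theta\|_1\le M_p\big\},\qquad \widetilde\Omega=\cB(\widehat\Theta).
\]
The minimization is a convex program. Define
\[
\bar g_2=M_pg_2,\qquad \bar g_F=\min(M_p^2g_F,\,M_pg_2),
\]
and let $\bar a$ and $\bar b$ be $a$ and $b$ computed from $(\bar g_F,\bar g_2)$.

\begin{thm}\label{t:prec}
Assume \textup{(C1)}.

\textup{(i)} Let $\bar a\le1$. Use $\cN=\cN_4$ if $\bullet=F$ and $g_2>M_pg_F$, and $\cN=|\cdot|_\infty$ otherwise. Then, uniformly on $\mathcal P_3$,
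\[
\E\,d_\bullet^2(\widetilde\Omega-\Omega)\le C\psi_\bullet^2(M_p\bar a,M_p\bar b).
\]

\textup{(ii)} Let $K\ge2$, $g_F\ge2$, $v_0\ge3$, $M_p\ge32$, $c_p\ge32M_p^q$ and $p\ge p_0$. Suppose that $\psi_2(M_p\bar a,M_p\bar b)\le M_pL^{-1/2}$ and $c_p(M_p\bar a)^{-q}\le p^{1/2-\delta}$. Then, for all three losses,
\[
\inf_{\check\Omega}\sup_{\mathcal P_3}\E\,d_\bullet^2(\check\Omega-\Omega)\ge c\,\psi_\bullet^2(M_p\bar a,M_p\bar b).
\]
\end{thm}

\begin{remark}
Theorem~4 of \cite{SN} gives the entrywise rate $M_p^2(a+b)$. By Theorem~\ref{t:prec}, this is optimal when $g_2\ge M_pg_F$. Otherwise the optimal rate is $M_p^{3/2}\sqrt{g_2L/n}$. The i.i.d.\ rate of \cite{CLZ}, proved under a bound on the condition number, is linear in $M_p$. The additional factor arises here because a linear combination of the series can have much longer memory than any one of them.
\end{remark}

\section{Extension to heavy tail data}\label{s:heavy}

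We keep the definitions \eqref{rates}, and set
\begin{align*}
&\text{under (C2):}&& b=g_2L^{2/\vartheta}/n,&& b_*=b,\\
&\text{under (C3):}&& b=b_k,&& b_*=(b^k/c_p^2)^{1/(k-2q)}.
\end{align*}
In an expression such as $\psi_2(M_p\bar a,M_p\bar b)$, $b_*$ is computed from the second argument.

\begin{thm}[Covariance and correlation matrices]\label{t:heavy}
Theorem~\ref{t:upper}, Corollary~\ref{c:corr} and Theorem~\ref{t:minimax} hold under \textup{(C2)} and under \textup{(C3)}, with the same estimators. Under \textup{(C3)}, the assumption $K\ge2$ in Theorem~\ref{t:minimax} is replaced by $\eta_k\ge k^{1/2}$.
\end{thm}

Compared with \eqref{old}, the Frobenius rate no longer depends on the tails. It needs only four moments and allows $p$ to be exponentially large. Under (C3) we have $b_k\le p^{2/k}\sqrt{g_F/n}$, and for $q=0$ the spectral rate is $c_pa+c_p^{1-2/k}b_k$. These bounds hold in mean square, whereas \cite{SN} gives bounds in probability under (C3). Under (C2), the entrywise and spectral upper bounds are direct consequences of the Hanson--Wright type inequality of \cite{GSS,Sa}; what is new for these two losses is the lower bound.

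No robust procedure can remove the term $b$, even when $g_F=g_2=2$. The reason is that one large innovation may be spread evenly, with unknown signs, over all $n$ time points.

\begin{thm}[Precision matrix]\label{t:heavyprec}
Assume \textup{(C2)} or \textup{(C3)}. For each loss there is a choice of $\cN$ such that $\E\,d_\bullet^2(\widetilde\Omega-\Omega)\le C\psi_\bullet^2(M_p^2a,M_p^2b)$ uniformly on $\mathcal P_3$. Under \textup{(C2)} and for $\bullet\in\{\infty,2\}$, the bound improves to $C\psi_\bullet^2(M_p\bar a,M_p\bar b)$. Theorem~\ref{t:prec}\textup{(ii)} continues to hold, with $\eta_k\ge k^{1/2}$ in place of $K\ge2$ under \textup{(C3)}.
\end{thm}

The upper and lower bounds match whenever $M_pg_F=O(g_2)$, and in particular for bounded $M_p$. When $M_pg_F/g_2$ is unbounded, we have not determined the exact dependence on $M_p$ under (C3), or for the Frobenius loss under (C2).

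\section*{Appendix: Technical lemmas}

The upper bounds combine the deviation inequalities of Lemmas~\ref{l:env} and \ref{l:sample} with the deterministic Lemma~\ref{l:greedy}. The lower bounds in Theorems~\ref{t:minimax} and \ref{t:prec}--\ref{t:heavyprec} come from Lemma~\ref{l:lower}.

\begin{lem}\label{l:env}
Assume \textup{(C3)} and put $r=k/2$. Let $A_1,\dots,A_p$ be $n\times m$ matrices with $\|A_iA_i^\top\|_F\le F$ and $\tr\{(A_iA_i^\top)^r\}\le G^r$, where $F,G>0$. Let $Q=(\langle A_ie,A_je\rangle)_{p\times p}$. Then
\[
\E\,\cN\big(Q-\E Q;\ L^{1/2}F,\ p^{1/r}G,\ r\big)^r\le C,
\]
where $C$ depends only on $k$ and $\eta_k$.
\end{lem}

\begin{lem}\label{l:sample}
Assume \eqref{model} and \eqref{dep}, and let $W=((\hat\sigma_{ij}-\sigma_{ij})/\sqrt{\sigma_{ii}\sigma_{jj}})_{p\times p}$.
\begin{enumerate}
\item[\textup{(i)}] Under \textup{(C3)}, $\E\,\cN_k(W)^2\le C$.
\item[\textup{(ii)}] Under \textup{(C1)} or \textup{(C2)}, $\E|W|_\infty^2\le C(a+b)^2$.
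\item[\textup{(iii)}] Under \textup{(C1)} or \textup{(C2)}, $\E|\hS\Omega-I|_\infty^2\le C(\bar a+\bar b)^2$ on $\mathcal P_3$.
\end{enumerate}
\end{lem}

\begin{lem}\label{l:greedy}
Let $\Theta$ be sparse and $S$ symmetric, with $|S_{ij}-\theta_{ij}|\le\max(w_i,w_j)$ for all $i,j$ and some $w_i\ge0$. Then $\Delta=\cB(S)-\Theta$ satisfies $|\Delta|_\infty\le3|S-\Theta|_\infty$ and, for every $t\ge0$,
\[
\|\Delta\|_F^2\le504\,c_p\sum_iw_i^{2-q},\qquad
\|\Delta\|_2\le12c_pt^{1-q}+\Big\{504\,c_p\sum_iw_i^{2-q}\ind(w_i>t)\Big\}^{1/2}.
\]
\end{lem}

\begin{lem}\label{l:lower}
Let $\Theta$ be one of $\Sigma$, $R$ and $\Omega$. Assume \textup{(C1)} or \textup{(C2)} with $K\ge2$, or \textup{(C3)} with $\eta_k\ge k^{1/2}$. Let $g_F\ge2$, $c_p\ge8$ and $p\ge p_0$, and assume \eqref{cond}. If $\Theta=\Omega$, assume also $\psi_2\le L^{-1/2}$. Call a distribution admissible if it satisfies \eqref{model}, \eqref{dep} and the tail condition, $\Theta$ is sparse, $\max_i\sigma_{ii}\le2$ and, when $\Theta=\Omega$, $\|\Omega\|_1\le3$. Then every estimator $\check\Theta$ satisfies $\E\,d_\bullet^2(\check\Theta-\Theta)\ge c\psi_\bullet^2$ under some admissible distribution.
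\end{lem}

\section*{Supplementary material}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\section{Technical Preparations}

Besides symmetrization and the inequalities of Bernstein and Fano, we use the following published results.
\begin{enumerate}
\item[(F1)] (\cite[Theorem~2.1 and its proof]{Sa}; \cite{RV} for $\vartheta=2$.) If $\xi$ has independent centered entries satisfying (C1) or (C2), then for every square matrix $M$ and $j\ge2$,
\[
\|\xi^\top M\xi-\E\xi^\top M\xi\|_{L^j}\le C\big(j^{1/2}\|M\|_F+j^{2/\vartheta}\|M\|_2\big).
\]
Under (C1), $\PP(|\xi^\top M\xi-\E\xi^\top M\xi|>y)\le2\exp\{-c\min(y^2/\|M\|_F^2,\,y/\|M\|_2)\}$.
\item[(F2)] (\cite[Corollary~1]{BBLM}.) Let $Z\ge0$ be a function of independent variables, and let $Z^{(l)}$ be a function of all of them except the $l$th. If $0\le Z-Z^{(l)}\le\tau$ and $\sum_l(Z-Z^{(l)})\le Z$, then $\|Z\|_{L^j}\le\E Z+\tau(j-1)/2$ for all integers $j\ge1$.
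\item[(F3)] (\cite{Ar}.) For positive semidefinite $B,D$ and $r\ge1$, $\tr\{(B^{1/2}DB^{1/2})^r\}\le\tr(B^rD^r)$.
\item[(F4)] (\cite[Theorem~5.3]{MSS}.) The edges of an $s$-regular bipartite graph can be signed so that the signed adjacency matrix has spectral norm at most $2\sqrt s$.
\item[(F5)] (\cite[Theorem~4]{Ho}.) The expectation of a continuous convex function of a sample sum is no larger under sampling without replacement than under sampling with replacement.
\item[(F6)] (\cite[Theorem~4.4.5]{Ve}.) An $n\times N$ matrix $V$ of independent uniform signs, $N\le n$, satisfies $\|V\|_2^2\le C_1n$ with probability at least $1-2\exp(-n)$, where $C_1$ is an absolute constant.
\end{enumerate}

\begin{prop}\label{p:pos}
Let $\xi_l\ge0$ be independent, $Y=\sum_l\xi_l$, $\E Y\le\nu$ and $r\ge2$. Then $\E(Y-2\nu)_+^r\le C_r\sum_l\E\xi_l^r$, where $C_r$ depends only on $r$.
\end{prop}

\begin{proof}
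The function $f(y)=(y-2\nu)_+^{r-1}$ is nondecreasing, and $f(y+x)\le2f(y)+C_rx^{r-1}$ for $x\ge0$. Since $Y-\xi_l$ is independent of $\xi_l$,
\[
\E(Y-2\nu)_+^r+2\nu\,\E f(Y)=\sum_l\E\,\xi_lf(Y)\le\sum_l\big\{2\,\E\xi_l\,\E f(Y-\xi_l)+C_r\E\xi_l^r\big\}.
\]
The right side is at most $2\nu\,\E f(Y)+C_r\sum_l\E\xi_l^r$.
\end{proof}

The next functional is a matrix version of the interpolation norm used for Rademacher sums in \cite{MS}. For an integer $\ell\ge1$ and an $n\times n$ matrix $\Gamma\succeq0$, let
\[
\kappa(\Gamma)=\max\{\tr(B\Gamma):0\preceq B\preceq I,\ \|B\|_F^2\le\ell\}.
\]

\begin{prop}\label{p:kappa}
Let $P$ be the projection onto the span of $\min(\ell,n)$ leading eigenvectors of $\Gamma$, and let $P^\perp=I-P$. Then
\[
\max\big\{\tr(P\Gamma),\ \ell\|P^\perp\Gamma\|_2,\ \ell^{1/2}\|P^\perp\Gamma\|_F\big\}\le\kappa(\Gamma)\le\ell^{1/2}\|\Gamma\|_F .
\]
\end{prop}

\begin{proof}
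The choice $B=P$ bounds the first two terms. If $\|P^\perp\Gamma\|_F\le\ell^{1/2}\|P^\perp\Gamma\|_2$, the third term is at most the second. Otherwise $B=\ell^{1/2}P^\perp\Gamma/\|P^\perp\Gamma\|_F$ is feasible and bounds the third. The upper bound is the Cauchy--Schwarz inequality.
\end{proof}

We also use, without further comment, that
\[
\|A^\top B\|_F^2=\tr(AA^\top BB^\top)\le\|AA^\top\|_F\|BB^\top\|_F .
\]

\section{Proofs of Technical Lemmas}

\begin{proof}[Proof of Lemma~\ref{l:env}]
Deleting columns decreases $A_iA_i^\top$, so by Fatou's lemma we may assume $m<\infty$. Write $\cN$ for the norm in the statement, $\eta=\eta_k$, and $f_{il}$ for the $l$th column of $A_i$. Put
\[
\ell=\lceil\max(L,r)\rceil,\qquad\Lambda=\ell^{1/2}F,\qquad\tau=\Lambda/\ell .
\]
Then $\ell\le CL$. The maximum of at most $p^2$ random variables has $L^r$ norm at most $8$ times the largest of their $L^\ell$ norms. The numbers $|f_{il}|^2$ are the diagonal entries of $A_i^\top A_i$, so $\sum_l|f_{il}|^4\le F^2$ and $\sum_l|f_{il}|^{2r}\le G^r$.

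\emph{Step 1: quantities attached to one row.} Let
\[
\xi_{il}=e_l^2|f_{il}|^2,\qquad Y_i=\sum_l\xi_{il}\ind(\xi_{il}>\tau),\qquad \Gamma_i=\sum_le_l^2f_{il}f_{il}^\top,\qquad\kappa_i=\kappa(\Gamma_i).
\]
We have $\E Y_i\le\eta^4F^2/\tau=\eta^4\Lambda$. By Proposition~\ref{p:pos}, $\bar Y_i=(Y_i-2\eta^4\Lambda)_+$ satisfies $\E\bar Y_i^r\le CG^r$.

Let $Z_i=\kappa(\sum_le_l^2f_{il}f_{il}^\top\ind(\xi_{il}\le\tau))$, so that $\kappa_i\le Z_i+Y_i$. Since
\[
\E\|\Gamma_i\|_F^2=\sum_{l,l'}\E(e_l^2e_{l'}^2)\langle f_{il},f_{il'}\rangle^2\le\eta^4F^2,
\]
Proposition~\ref{p:kappa} gives $\E Z_i\le\eta^2\Lambda$. Now $Z_i$ is a maximum over $B$ of sums of independent terms with values in $[0,\tau]$. Omitting one term lowers the maximum by at most the value of that term at the maximizer. Hence (F2) applies, and $\|Z_i\|_{L^\ell}\le(\eta^2+1)\Lambda$. With $T_0=\max_iZ_i+2\eta^4\Lambda$, we conclude that
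\begin{equation}\label{row}
\max(\kappa_i,Y_i)\le T_0+\bar Y_i,\qquad\|T_0\|_{L^r}\le C\Lambda,\qquad\E\bar Y_i^r\le CG^r .
\end{equation}
Finally, (F3) with $B=A_i^\top A_i$ and $D=\operatorname{diag}(e_l^2)$ gives
\begin{equation}\label{op}
\E\|\Gamma_i\|_2^r\le\E\tr(\Gamma_i^r)\le\sum_l\E|e_l|^k(B^r)_{ll}\le\eta^kG^r .
\end{equation}

\emph{Step 2: decoupling and symmetrization.} Write $Q-\E Q=Q^{\rm d}+Q^{\rm o}$, where
\[
Q^{\rm d}_{ij}=\sum_l(e_l^2-1)\langle f_{il},f_{jl}\rangle,\qquad Q^{\rm o}_{ij}=\sum_{l\ne l'}e_le_{l'}\langle f_{il},f_{jl'}\rangle .
\]
Let $e'$ be an independent copy of $e$. We use the standard decoupling argument \cite[Section~6.1]{Ve}. The matrix $Q^{\rm o}$ is four times the average, over all subsets $\mathcal I$ of $\{1,\dots,m\}$, of the sum restricted to $l\in\mathcal I$ and $l'\notin\mathcal I$. Replacing $e_{l'}$ by $e'_{l'}$ in this restricted sum preserves its law and turns it into a conditional expectation of the matrix $(\langle A_ie,A_je'\rangle)$. By Jensen's inequality, $\|\cN(Q^{\rm o})\|_{L^r}\le4\|\cN((\langle A_ie,A_je'\rangle))\|_{L^r}$.

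Let $\epsilon,\epsilon'$ be independent vectors of uniform signs. Symmetrizing once in $Q^{\rm d}$ and twice in the decoupled matrix, we get
\[
\|\cN(Q-\E Q)\|_{L^r}\le2\|\cN(\widetilde Q^{\rm d})\|_{L^r}+16\|\cN(\widetilde Q^{\rm o})\|_{L^r},
\]
where
\[
\widetilde Q^{\rm d}_{ij}=\sum_l\epsilon_le_l^2\langle f_{il},f_{jl}\rangle,\qquad
\widetilde Q^{\rm o}_{ij}=\langle U_i,V_j\rangle,\qquad U_i=\sum_l\epsilon_le_lf_{il},\qquad V_j=\sum_l\epsilon'_le'_lf_{jl}.
\]
For each of these two matrices it suffices to find an envelope $T+x_i+y_j$ with $\|T\|_{L^r}\le C\Lambda$, $\E x_i^r\le CG^r$ and $\E y_j^r\le CG^r$.

\emph{Step 3: the diagonal part.} The $l$th term of $\widetilde Q^{\rm d}_{ij}$ is bounded by $\max(\xi_{il},\xi_{jl})$. The terms for which this maximum exceeds $\tau$ contribute at most $Y_i+Y_j$. Let $D_{ij}$ be the sum with those terms set to zero. Its summands are independent, symmetric and bounded by $\tau$, and their total variance is at most $\eta^4\sum_l|f_{il}|^2|f_{jl}|^2\le\eta^4F^2$. By Bernstein's inequality, $\|D_{ij}\|_{L^\ell}\le C(\ell^{1/2}F+\ell\tau)\le C\Lambda$. In view of \eqref{row}, we can take $T=2T_0+\max_{i,j}|D_{ij}|$ and $x_i=y_i=\bar Y_i$.

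\emph{Step 4: the off-diagonal part.} Condition on $(e,e')$. Then $U_i$ has covariance matrix $\Gamma_i$. Let $P_i$ be the projection of Proposition~\ref{p:kappa} for $\Gamma_i$, and use primes for the quantities built from $e'$. Splitting $U_i$ by $P_i$ and $V_j$ by $P'_j$, and using $2|\langle x,y\rangle|\le|x|^2+|y|^2$, gives
\begin{gather*}
|\langle U_i,V_j\rangle|\le|P_iU_i|^2+|P'_jV_j|^2+\Phi_{ij},\\
\Phi_{ij}=|P_iP_j'^{\perp}V_j|^2+|P'_jP_i^\perp U_i|^2+|\langle P_i^\perp U_i,P_j'^{\perp}V_j\rangle| .
\end{gather*}
Each of the three terms of $\Phi_{ij}$ is the absolute value of a quadratic form in $(\epsilon,\epsilon')$. In the first two, the matrix $M$ of the form has rank at most $\ell$ and spectral norm at most $(\kappa_i+\kappa'_j)/\ell$. In the third, $\tr M=0$, $\|M\|_2^2\le\kappa_i\kappa'_j/\ell^2$ and $\|M\|_F^2\le\kappa_i\kappa'_j/\ell$. All these bounds follow from Proposition~\ref{p:kappa}. So in each case
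\[
\max\big\{|\tr M|,\ \ell^{1/2}\|M\|_F,\ \ell\|M\|_2\big\}\le\kappa_i+\kappa'_j .
\]
By (F1), the conditional $L^\ell$ norm of $\Phi_{ij}$ is at most $C(\kappa_i+\kappa'_j)$. Therefore $\Xi=\max_{i,j}\Phi_{ij}/(\kappa_i+\kappa'_j)$, with $0/0=0$, satisfies $\E(\Xi^r\mid e,e')\le C$.

The matrix of the form $|P_iU_i|^2$ has trace at most $\kappa_i$, spectral norm at most $\|\Gamma_i\|_2$, and squared Frobenius norm at most $\kappa_i\|\Gamma_i\|_2$. Put $\zeta_i=(|P_iU_i|^2-2\kappa_i)_+$. The tail bound in (F1), applied at $\kappa_i+y$, gives $\PP(\zeta_i>y\mid e)\le2\exp(-cy/\|\Gamma_i\|_2)$. Hence $\E\zeta_i^r\le CG^r$ by \eqref{op}, and the same holds for $\zeta'_j=(|P'_jV_j|^2-2\kappa'_j)_+$. Altogether,
\[
|\langle U_i,V_j\rangle|\le(\Xi+2)(T_0+T'_0)+\{(\Xi+2)\bar Y_i+\zeta_i\}+\{(\Xi+2)\bar Y'_j+\zeta'_j\}.
\]
Since $T_0,T_0',\bar Y_i,\bar Y'_j$ are functions of $(e,e')$, \eqref{row} shows that this envelope has the required moments.
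\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sample}]
Let $\Pi=I-\one\one^\top/n$ and $A_i=\Pi H_i/\sqrt{n\sigma_{ii}}$. Then $W-\E W=Q-\E Q$, with $Q$ as in Lemma~\ref{l:env}, and
\[
|\E W_{ij}|=\frac{|\one^\top H_iH_j^\top\one|}{n^2\sqrt{\sigma_{ii}\sigma_{jj}}}\le\frac{g_2}{n}\le a .
\]
Since $A_iA_i^\top=\Pi R_{[i]}\Pi/n$, we can take $F=\sqrt{g_F/n}$ and $G^r=ng_Fg_2^{r-2}/n^r$. Then $L^{1/2}F=a$ and $p^{1/r}G=b_k$, which proves (i).

For (ii), note that $\|A_i^\top A_j\|_F\le\sqrt{g_F/n}$ and $\|A_i^\top A_j\|_2\le g_2/n$. Apply (F1) with moment order $\max(2,L)$ and take the maximum over the $p^2$ entries. The case $m=\infty$ follows from Fatou's lemma.

For (iii), let $\Omega=(\omega_{ij})$ and $\widetilde H_j=\sum_l\omega_{lj}H_l$, so that $(\hS\Omega)_{ij}=e^\top H_i^\top\Pi\widetilde H_je/n$. We have $\|\widetilde H_j\|_2\le M_p\sqrt{v_0g_2}$. As in \cite{CLZ}, we also use the variance identity $\|\widetilde H_j\|_F^2=n\omega_{jj}\le nM_p$. Hence $\|H_i^\top\Pi\widetilde H_j\|_2\le v_0\bar g_2$ and
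\[
\|H_i^\top\Pi\widetilde H_j\|_F\le\min\Big\{\sum_l|\omega_{lj}|\,\|H_i^\top\Pi H_l\|_F,\ \|H_i\|_2\|\widetilde H_j\|_F\Big\}\le C\sqrt{n\bar g_F}.
\]
The mean of $(\hS\Omega-I)_{ij}$ is $-\one^\top H_i\widetilde H_j^\top\one/n^2$, which is at most $v_0\bar g_2/n$ in absolute value. Now argue as in (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:greedy}]
Let $E=S-\Theta$. Call an entry \emph{spurious} if $|S_{ij}|>2|\theta_{ij}|$, and \emph{genuine} otherwise. A spurious entry satisfies $|\theta_{ij}|\le|E_{ij}|$ and $|S_{ij}|\le2|E_{ij}|$. In any row, the sum of $|S_{ij}|^q$ over the genuine entries is at most $2c_p$.

Let $\nu_i$ be the largest $|S_{ij}|$ among the genuine entries that were rejected because they would exceed the budget of row $i$, and let $\nu_i=0$ if there are none. Suppose $\nu_i>0$. When that entry was examined, the spurious entries already kept in row $i$ must have used more than $c_p$ of the budget. So there is a set $\mathcal J_i$ of kept positions in row $i$ with
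\begin{equation}\label{block}
\sum_{l\in\mathcal J_i}|S_{il}|^q>c_p,\qquad\nu_i\le|S_{il}|\le2|E_{il}|\le2\max(w_i,w_l)\quad(l\in\mathcal J_i).
\end{equation}
Considering kept, rejected spurious and rejected genuine entries in turn, we obtain
\[
|\Delta_{ij}|\le|E_{ij}|+\max(\nu_i,\nu_j)\le3\max(w_i,w_j,\nu_i/2,\nu_j/2).
\]
The first inequality and \eqref{block} give $|\Delta|_\infty\le3|E|_\infty$.

Let $\phi(x)=x^{2-q}\ind(x>t)$, which is nondecreasing on $[0,\infty)$. By \eqref{block}, the symmetry of $\cB(S)$ and the budget,
\[
c_p\sum_i\phi(\nu_i/2)\le\sum_{i,l}|\cB(S)_{il}|^q\{\phi(w_i)+\phi(w_l)\}\le6c_p\sum_i\phi(w_i).
\]
Every row of $\Delta$ satisfies $\sum_j|\Delta_{ij}|^q\le4c_p$. Therefore
\begin{align*}
\sum_{i,j}\Delta_{ij}^2\ind(|\Delta_{ij}|>3t)&\le9\sum_{i,j}|\Delta_{ij}|^q\phi(|\Delta_{ij}|/3)\\
&\le72c_p\sum_i\{\phi(w_i)+\phi(\nu_i/2)\}\le504c_p\sum_i\phi(w_i).
\end{align*}
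With $t=0$ this is the Frobenius bound. The entries with $|\Delta_{ij}|\le3t$ form a symmetric matrix whose $\|\cdot\|_1$ norm, and hence spectral norm, is at most $4c_p(3t)^{1-q}$. The spectral bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:lower}]
Standard normal variables and uniform signs satisfy the tail condition. The assumptions imply $a\le1$, and hence $L\le n/2$. Steps 1 and 2 give the terms of $\psi_\bullet$ that involve $a$, and Step 3 gives those that involve $b$.

In Steps 1 and 2 we use the usual device of repeating observations. Let $g=\lfloor g_F\rfloor$ and $n'=\lceil n/g\rceil\le4n/g_F$. Draw $n'$ i.i.d.\ centered Gaussian vectors, repeat each of them $g$ times, and keep the first $n$. Then \eqref{dep} holds. The covariance matrix, or the precision matrix if $\Theta=\Omega$, is
\[
\Theta(B)=\begin{pmatrix}I&B\\B^\top&I\end{pmatrix},
\]
padded with an identity block to size $p$. If $\|B\|_2\le1/2$, this is positive definite and all variances are at most $2$. Let $c_0\le1/4$ be a small constant, and put
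\[
\varepsilon=c_0a,\qquad s=\lfloor c_p\varepsilon^{-q}/4\rfloor\ge2,\qquad\text{so that}\qquad n'\varepsilon^2\le4c_0^2L,\qquad s\varepsilon\le\psi_2/4 .
\]
The matrices $B$ below have entries in $\{0,\pm\varepsilon\}$, with at most $2s$ nonzero entries in each row and column. So $\Theta(B)$ is sparse, and $\|\Theta(B)\|_1\le3$ when $\psi_2\le1$.

\emph{Step 1: Frobenius and entrywise losses.} For the entrywise loss, take $s=1$ instead. Let $N=\lfloor p/(2s)\rfloor\ge cp^\delta$. Consider all $s\times s$ arrays of $N\times N$ permutation matrices. Each array defines an $s$-regular bipartite graph with $E_0=s^2N$ edges, and there are $(N!)^{s^2}\ge(N/3)^{E_0}$ arrays. At most $2^{E_0}N^{E_0/2}$ of them share at least half of their edges with a given one. So we can choose $J\ge(\sqrt N/6)^{E_0}$ arrays, any two of which share less than half of their edges. For large $p$, $\log J\ge\delta E_0L/4$.

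Sign each chosen graph by (F4), and multiply by $\varepsilon$ to obtain $B$. Then $\|B\|_2\le2\varepsilon\sqrt s\le1/2$; for the Frobenius loss this uses $\psi_F\le1$. If $\varsigma_j$ are the singular values of $B$, the Kullback--Leibler divergence of one observation from the standard normal law is $-\frac12\sum_j\log(1-\varsigma_j^2)$ in the covariance case, and at most $\sum_j\varsigma_j^2/(1-\varsigma_j^2)$ in the precision case. Both are at most $2\|B\|_F^2$. The divergence of the whole sample is thus at most $2n'\varepsilon^2E_0\le8c_0^2LE_0\le\frac14\log J$ for small $c_0$.

Two distinct matrices $\Theta(B)$ are at least $\varepsilon$ apart in $d_\infty$, and at least $c\varepsilon\sqrt s$ apart in $d_F$. Fano's inequality gives the lower bounds $ca^2$ and $c\,c_pa^{2-q}$.

\emph{Step 2: spectral loss.} We use the prior of Cai and Zhou \cite{CZ}, with random signs on the rows. Let $p_1=\lfloor p/2\rfloor$. Let $A$ be uniform among the $p_1\times p_1$ zero-one matrices with all row sums equal to $s$ and all column sums at most $2s$. Let $\iota$ be an independent vector of uniform signs, and put $B=\varepsilon\operatorname{diag}(\iota)A$. Since $s\varepsilon\le1/4$, we have $\|B\|_2\le1/2$. For any estimator $\check B$,
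\begin{equation}\label{assouad}
\|\check B-B\|_2^2\ge\frac{|(\check B-B)\one|^2}{p_1}\ge\frac{s^2\varepsilon^2}{p_1}\sum_i\ind\{\operatorname{sign}(\check B\one)_i\ne\iota_i\}.
\end{equation}

Fix $i$, and condition on the matrix $B_{-i}$ of the other rows. The support $\mathcal S$ of row $i$ is then a uniform $s$-subset of the columns that have fewer than $2s$ nonzero entries in $B_{-i}$. There are at least $p_1/2$ such columns. Let $\bar P_\pm$ be the law of the sample given $B_{-i}$ and $\iota_i=\pm1$, and let $P_0$ be its law when row $i$ is set to zero.

Put $\Psi=(I-B_{-i}^\top B_{-i})^{-1}$. Since $\|B_{-i}^\top B_{-i}\|_1\le2s^2\varepsilon^2\le1/8$, we have $\|\Psi\|_1\le2$. Let $\beta,\beta'$ be two possible values of row $i$, with supports $\mathcal S,\mathcal S'$. After a linear change of variables that makes $P_0$ standard normal, the corresponding matrices are $\left(\begin{smallmatrix}1&u^\top\\u&I\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&u'^\top\\u'&I\end{smallmatrix}\right)$, where
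\[
u^\top u'=\beta^\top\Psi\beta',\qquad|u|^2,\ |u'|^2\le2s\varepsilon^2\le1/8 .
\]
For one observation, the Gaussian integral $\int dP_\beta\,dP_{\beta'}/dP_0$ equals
\[
\frac1{1-u^\top u'}\qquad\text{or}\qquad\Big\{\frac{(1-|u|^2)(1-|u'|^2)}{1-|u+u'|^2}\Big\}^{1/2}
\]
in the covariance and precision cases, respectively. The first is at most $\exp(2|u^\top u'|)$, and the second is at most $\exp(2|u^\top u'|+4s^2\varepsilon^4)$. In the precision case $s\varepsilon\le L^{-1/2}/4$, so $4n's^2\varepsilon^4\le c_0^2$.

Let $x_j=\sum_{l\in\mathcal S}|\Psi_{lj}|$. Then $0\le x_j\le2$, $\sum_jx_j\le2s$ and $|u^\top u'|\le\varepsilon^2\sum_{j\in\mathcal S'}x_j$. Let $\mathcal S'$ be an independent copy of $\mathcal S$. By (F5) and the bound $\exp(2n'\varepsilon^2x_j)-1\le(x_j/2)\exp(4n'\varepsilon^2)$,
\[
1+\chi^2(\bar P_\pm,P_0)\le\exp(c_0^2)\,\E\exp\Big(2n'\varepsilon^2\sum_{j\in\mathcal S'}x_j\Big)\le\exp\Big(c_0^2+\frac{2s^2p^{16c_0^2}}{p_1}\Big).
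\]
As $s^2\le c_0^{-2}p^{1-2\delta}$, the right side is at most $5/4$ when $16c_0^2\le\delta$ and $p$ is large. Thus $\bar P_+$ and $\bar P_-$ are within total variation distance $1/2$, and every guess of $\iota_i$ is wrong with probability at least $1/4$. By \eqref{assouad}, the Bayes risk is at least $s^2\varepsilon^2/4\ge c\,c_p^2a^{2-2q}$.

\emph{Step 3: the terms involving $b$.} The idea is that one rare large innovation, spread over time with unknown signs, produces exactly the same data as a true common factor.

Let $b_\circ=b$ for the entrywise loss and $b_\circ=b_*$ for the spectral loss. We may assume $b_\circ\ge a$, since otherwise Steps 1 and 2 suffice. Also $b_\circ\le1$. Redefine $s$ and $N$ as follows. For the entrywise loss let $s=2$, and for the spectral loss let $s\ge2$ be the largest power of two not exceeding $c_pb_*^{-q}/4$. In both cases $s\le p^{1/2}$ for large $p$. Let $N=1$ under (C1) or (C2). Under (C3), let $N$ be the largest power of two not exceeding $ng_F/g_2^2$. Put
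\[
J=N\lfloor p/s\rfloor,\qquad
h=\begin{cases}(\log J)^{1/\vartheta}&\text{under (C1), (C2),}\\ J^{1/k}&\text{under (C3),}\end{cases}
\qquad\gamma=\frac{c_1g_2}{n},\qquad t=h^2\gamma,
\]
where $c_1=\min\{1/6,1/(2C_1)\}$ and $C_1$ is the constant in (F6). For large $p$ we have $2\le h^2\le J$. Under (C1) and (C2), $cb\le t\le c_1b$. Under (C3), $cbs^{-2/k}\le t\le c_1bs^{-2/k}$, and $b=b_*(c_pb_*^{-q})^{2/k}$. In every case,
\begin{equation}\label{tpar}
cb_\circ\le t\le b_\circ/2,\qquad st^q\le c_p/4,\qquad st\le1,\qquad N\gamma\le1/6 .
\end{equation}

Let $z$ be symmetric, with $|z|=h$ with probability $1/J$ and $z^2=(J-h^2)/(J-1)\le1$ otherwise. It has variance one. Under (C3), $\E|z|^k\le2$. Under (C1) or (C2), $\|z\|_{L^j}\le1+hJ^{-1/j}\le1+(j/\vartheta)^{1/\vartheta}$ for $j\ge1$, and $\|z\|_{L^j}\le1$ for $j\le1$. So $z$ satisfies the tail condition.

Form $\lfloor p/s\rfloor$ disjoint groups of $s$ rows, and index the rows of a group by $i=0,\dots,s-1$. For $l=0,\dots,N-1$, define the Hadamard vector $\varphi_l\in\{\pm1\}^s$ by $\varphi_{li}=(-1)^{\langle l,i\rangle}$, where $\langle l,i\rangle$ is the inner product of the binary expansions. The matrix $D=\sum_l\varphi_l\varphi_l^\top$ satisfies
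\[
D_{ij}=N\,\ind(i\equiv j\bmod N),\qquad D\varphi_l=\max(N,s)\varphi_l .
\]
In \emph{Model 0}, row $i$ of group $\mathrm g$ is
\[
\xi_{\mathrm gi}+\sqrt\gamma\sum_{l=0}^{N-1}\varphi_{li}\,z_{\mathrm gl}\,v_{\mathrm gl}.
\]
Here the $\xi_{\mathrm gi}$ are standard normal vectors in $\mathbb R^n$, the $z_{\mathrm gl}$ are copies of $z$, all of these are independent, and the $v_{\mathrm gl}\in\{\pm1\}^n$ are fixed parameters. Rows outside the groups are independent standard normal vectors. \emph{Model 1} is the same, except that for one distinguished pair $(\mathrm g,l)$ the vector $z_{\mathrm gl}v_{\mathrm gl}$ is replaced by $h\zeta$, where $\zeta$ consists of $n$ new independent uniform signs. Both models have the form \eqref{model}.

We check admissibility when every matrix $V_{\mathrm g}=(v_{\mathrm g0},\dots,v_{\mathrm g,N-1})$ satisfies $\|V_{\mathrm g}\|_2^2\le C_1n$. The covariance matrix of a row is $\lambda I+\gamma VV^\top$, where $\lambda\ge1$ and $V$ consists of columns of some $V_{\mathrm g}$. Since $g_2\ge g_F\ge2$, its autocorrelation matrix satisfies
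\[
\|R_{[i]}\|_2\le1+C_1n\gamma\le g_2,\qquad n^{-1}\|R_{[i]}\|_F^2\le1+NC_1^2n\gamma^2\le g_F .
\]
The matrix $\Sigma$ is block diagonal and does not depend on the $v_{\mathrm gl}$. The block of a group is $\Sigma_0=I+\gamma D$, except that the distinguished group of Model 1 has block $\Sigma_1=\Sigma_0+t'\varphi_l\varphi_l^\top$, where $t'=t-\gamma\in[t/2,t]$. With $\nu=1+\gamma\max(N,s)\le2$,
\[
\Sigma_0^{-1}=I-\frac\gamma\nu D,\qquad\Sigma_1^{-1}=\Sigma_0^{-1}-\frac{t'}{\nu(\nu+st')}\varphi_l\varphi_l^\top .
\]
All variances lie in $[1,2]$. For each of $\Theta=\Sigma,R,\Omega$, the diagonal entries lie in $(0,2]$, and the off-diagonal entries within a group are bounded by $\gamma D_{ij}+t$. A row of $D$ has at most $s/N$ nonzero off-diagonal entries. So, by \eqref{tpar},
\[
\sum_j|\theta_{ij}|^q\le2+(s/N)(N\gamma)^q+st^q\le2+2st^q\le c_p,\qquad\|\Omega\|_1\le1+s\gamma+st\le3 .
\]
Both models are therefore admissible.

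Let $\Theta_0,\Theta_1$ be the values of $\Theta$ in the two models. In the distinguished group, the difference of the correlations is $t'(\varphi_{li}\varphi_{lj}-\rho^0_{ij})/(1+N\gamma+t')$, where the correlations $\rho^0_{ij}$ of Model 0 are at most $1/6$ for $i\ne j$. Together with the formulas above, this shows that in all three cases the numbers $\varphi_{li}\varphi_{lj}(\Theta_1-\Theta_0)_{ij}$ have a common sign, and have modulus at least $t/12$ for $i\ne j$. Hence
\begin{equation}\label{sep}
|\Theta_1-\Theta_0|_\infty\ge t/12,\qquad\|\Theta_1-\Theta_0\|_2\ge(s-1)t/12 .
\end{equation}

Now give the $v_{\mathrm gl}$ independent uniform signs, and choose the distinguished pair uniformly among the $J$ pairs. Let $\PP_0$ and $\PP_1$ be the resulting laws of the data. In Model 0, consider the event that exactly one $|z_{\mathrm gl}|$ equals $h$. In Model 1, consider the event that none of the $J-1$ remaining $|z_{\mathrm gl}|$ equals $h$. Both events have probability $(1-1/J)^{J-1}\ge1/3$. The conditional laws of the data given these events are identical, because $z_{\mathrm gl}v_{\mathrm gl}$ given $|z_{\mathrm gl}|=h$ has the law of $h\zeta$. Thus every test of $\PP_0$ against $\PP_1$ has a sum of error probabilities of at least $1/3$.

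By (F6) and $L\le n/2$, the prior probability that $\|V_{\mathrm g}\|_2^2>C_1n$ for some $\mathrm g$ is at most $2/p$. Apply the last conclusion to the test that rejects when $d_\bullet(\check\Theta-\Theta_0)$ is at least half of the bound in \eqref{sep}. It follows that, under some admissible distribution, the loss of $\check\Theta$ is at least half of that bound with probability at least $1/6-2/p$. Since $t\asymp b$ for the entrywise loss and $st\asymp c_pb_*^{1-q}$ for the spectral loss, the proof is complete.
\end{proof}

\section{Proofs of Main Results}

\begin{proof}[Proofs of Theorem~\ref{t:upper}, Corollary~\ref{c:corr} and the upper bounds in Theorem~\ref{t:heavy}]
Let $\Theta$ be sparse, let $S$ be a random symmetric matrix, and put $\Delta=\cB(S)-\Theta$. We record three consequences of Lemma~\ref{l:greedy}, valid for arbitrary $a,b>0$.

(A) Suppose $\E|S-\Theta|_\infty^2\le C(a+b)^2$. Taking $w_i=t=|S-\Theta|_\infty$ and using Jensen's inequality, we find that the three risks are bounded by constant multiples of $(a+b)^2$, $c_p^2(a+b)^{2-2q}$ and $c_p(a+b)^{2-q}$.

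For (B) and (C), let $Z=\cN(S-\Theta;a,b,r)$ and suppose $\E Z^2\le C$. Take a minimizing envelope $(T,x,y)$ in \eqref{norm}, and put $\bar x_i=\max(x_i,y_i)$ and $w_i=T+2\bar x_i$. Then Lemma~\ref{l:greedy} applies, $T\le aZ$ and $|\bar x|_r\le bZ$.

(B) If $r=2$ and $b^2\le pa^2$, then $p^{-1}\sum_iw_i^2\le10a^2Z^2$. By Jensen's inequality, $\E\,d_F^2(\Delta)\le Cc_pa^{2-q}$.

(C) Let $r=k/2\ge2$, and define $b_*$ by $b^r=c_pb_*^{r-q}$, as under (C3). First, $|\Delta|_\infty\le3(a+b)Z$. Next, take $t=2(a+b_*)Z\ge2T$, where we may assume $Z>0$. If $w_i>t$, then $w_i\le4\bar x_i$. Since $r\ge2-q$,
\[
\sum_iw_i^{2-q}\ind(w_i>t)\le t^{2-q-r}(4bZ)^r\le Cc_p(a+b_*)^{2-2q}Z^{2-q}.
\]
Hence $\E\|\Delta\|_2^2\le Cc_p^2(a+b_*)^{2-2q}$.

For $S=\hS$ we have $|\hat\sigma_{ij}-\sigma_{ij}|\le v_0|W_{ij}|$. Under every tail condition, the Frobenius bound follows from (B) and Lemma~\ref{l:sample}(i) with $k=4$. The other two bounds follow from (A) and Lemma~\ref{l:sample}(ii) under (C1) or (C2), and from (C) and Lemma~\ref{l:sample}(i) under (C3).

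For $S=\widehat R$, let $w=\max(|W_{ij}|,|W_{ii}|,|W_{jj}|)$. If $w\ge1/2$, then $|\hat\rho_{ij}-\rho_{ij}|\le2\le4w$. Otherwise $\lambda=\{(1+W_{ii})(1+W_{jj})\}^{1/2}$ lies in $[1-w,1+w]$, and $\lambda\hat\rho_{ij}=\rho_{ij}+W_{ij}$. So $|\hat\rho_{ij}-\rho_{ij}|\le|1-\lambda|+|W_{ij}|\le2w$. It follows that $|\widehat R-R|_\infty\le4|W|_\infty$ and $\cN_k(\widehat R-R)\le8\cN_k(W)$, and the same argument applies.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{t:minimax} and the lower bounds in Theorem~\ref{t:heavy}]
The upper bounds have just been proved, and the lower bounds follow from Lemma~\ref{l:lower}. For $\mathcal P_1$, multiply the data by $\min(1,v_0/2)^{1/2}$. This maps admissible distributions into $\mathcal P_1$ and changes the risk by a constant factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thresh}]
Let $c_0=\delta/9$.

Suppose first that $\tau\le c_0b$. Let $X_{[i]}=\xi_i+\sqrt{g_2/(2n)}\,z_iv$, where $v=(1,-1,1,\dots)^\top$ and the $\xi_i\in\mathbb R^n$ and $z_i\in\mathbb R$ are independent and standard normal. Then $\Sigma$ is diagonal with entries at most $3/2$, $\|R_{[i]}\|_2\le1+g_2/2$, and $n^{-1}\|R_{[i]}\|_F^2\le1+g_F/4$. So this distribution belongs to $\mathcal P_1$.

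For $i\ne j$, the average of $\hat\sigma_{ij}$ over the four sign changes $(\pm\xi_i,\pm\xi_j)$ is $g_2z_iz_j|\Pi v|^2/(2n^2)$, and $|\Pi v|^2\ge n/2$. Hence, given that $z_i,z_j\ge\sqrt{8c_0L}$, we have $\hat\sigma_{ij}\ge2c_0b$ with probability at least $1/4$. For large $p$, it follows that $s_\tau(\hat\sigma_{ij})\ge c_0b$ with probability at least $p^{-9c_0}=p^{-\delta}$. The risk is at least $(p-1)p^{-\delta}c_0^2b^2\ge c\,c_pb^{2-q}$.

Suppose now that $\tau>c_0b$. Take i.i.d.\ Gaussian data with unit variances, in $\lfloor p/s\rfloor$ independent groups of $s=\lfloor c_pb^{-q}/2\rfloor$ rows, with covariance $\varepsilon=c_0b/2$ within each group. Any remaining rows are independent. This distribution belongs to $\mathcal P_1$. We have $\E(\hat\sigma_{ij}-\sigma_{ij})^2\le C/n$ and $\varepsilon^2\ge c_0^2L/(4n)$. So, for large $p$, each within-group covariance is estimated by zero with probability at least $1/2$. The risk is at least $(s-1)\varepsilon^2/4\ge c\,c_pb^{2-q}$.
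\end{proof}

\begin{proof}[Proofs of Theorems~\ref{t:prec} and \ref{t:heavyprec}]
\emph{Upper bounds.} Each of the norms $|\cdot|_\infty$ and $\cN_k$ is invariant under transposition and satisfies $\cN(BA)\le\|B\|_1\cN(A)$ for symmetric $B$. For $\cN_k$ this holds because an envelope $(T,x,y)$ of $A$ yields the envelope $(\|B\|_1T,\,|B|x,\,\|B\|_1y)$ of $BA$, where the matrix $|B|=(|B_{ij}|)$ has norm at most $\|B\|_1$ on $\ell_r$. As in the analysis of CLIME \cite{CLL}, we use the feasibility of $\Omega$ and the identity
\[
\widehat\Theta-\Omega=\Omega(\hS\widehat\Theta-I)-(\Omega\hS-I)\widehat\Theta .
\]
They give
\[
\cN(\widehat\Theta-\Omega)\le2M_p\,\cN(\hS\Omega-I)\le2M_p^2\,\cN(\hS-\Sigma).
\]
By the last expression and Lemma~\ref{l:sample}(i)--(ii), we can apply (A)--(C) to $S=\widehat\Theta$ with their parameters multiplied by $M_p^2$. This gives the bounds $C\psi_\bullet^2(M_p^2a,M_p^2b)$.

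Under (C1) or (C2), the middle expression, Lemma~\ref{l:sample}(iii) and (A) give the bounds $C\psi_\bullet^2(M_p\bar a,M_p\bar b)$ for $\bullet\in\{\infty,2\}$. It remains to treat the Frobenius loss under (C1). If $g_2\le M_pg_F$, then $\bar b=\bar a^2\le\bar a$, and (A) suffices. Otherwise $\bar a=M_pa$, and the bound already obtained with $\cN_4$ is the required one.

\emph{Lower bounds.} Apply Lemma~\ref{l:lower} for the precision matrix, with $\delta/2$ in place of $\delta$ and with
\[
p'=\lfloor p/2\rfloor,\qquad c'_p=c_pM_p^{-q}/4\ge8,\qquad g'_F=\bar g_F/32\ge2,\qquad g'_2=\bar g_2/32 .
\]
The hypotheses give $\bar a\le1$, and hence $g'_F\le g'_2\le\sqrt{ng'_F}$. The corresponding rates $\psi'_\bullet$ satisfy
\[
M_p\psi'_\bullet\asymp\psi_\bullet(M_p\bar a,M_p\bar b),\qquad\psi'_2\le\psi_2(M_p\bar a,M_p\bar b)/M_p\le L^{-1/2}.
\]
The last bound implies $\psi'_\infty,\psi'_F\le1$ for large $p$, and the sparsity conditions in \eqref{cond} hold by assumption. So the lemma applies to all three losses.

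Let $Y$ be an admissible $p'$-dimensional series, with precision matrix $\Omega_Y$. Let $\xi$ be an independent $p'\times n$ array of standard normal variables, and put $\lambda=M_p/2$. Let $X$ consist of the two blocks $\xi\pm Y/\sqrt\lambda$, together with one independent standard normal row if $p$ is odd. Apart from that row, its precision matrix is
\[
\frac14\begin{pmatrix}I+\lambda\Omega_Y&I-\lambda\Omega_Y\\I-\lambda\Omega_Y&I+\lambda\Omega_Y\end{pmatrix}.
\]
This has $\|\cdot\|_1$ norm at most $(1+3\lambda)/2\le M_p$, and each row has a sum of $q$th powers of at most $2+2M_p^qc'_p\le c_p$. The variances of $X$ are at most $3$. An autocorrelation matrix of $X$ has the form $(I+\gamma R_Y)/(1+\gamma)$, where $R_Y$ is one of $Y$ and $\gamma\le4/M_p$. Since $1+\gamma g'_2\le g_2$ and $1+\gamma^2g'_F\le g_F$, the law of $X$ belongs to $\mathcal P_3$.

If $\check\Omega_{11}$ is the upper left block of an estimator based on $X$, then $(4\check\Omega_{11}-I)/\lambda$ is a randomized estimator of $\Omega_Y$ based on $Y$. Its loss is at most $C/M_p$ times that of $\check\Omega$, and averaging over $\xi$ does not increase its risk. Lemma~\ref{l:lower} now gives the lower bound $cM_p^2\psi_\bullet'^{\,2}$, as required.
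\end{proof}

\end{document}
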